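\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\Prob}{\mathbb P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\td}{\stackrel{d}{\to}}

\title{\bf The Kullback--Leibler test for multivariate extremes:
a short proof by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Climate and environmental studies often ask whether two multivariate samples have
the same extremal dependence. Engelke, Naveau and Zhou (2026) approach this question
through a Kullback--Leibler divergence between the frequencies of extreme
observations in finitely many cells. For known margins, they show that the statistic
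is asymptotically chi-squared under the null hypothesis and asymptotically normal
under the alternative. We give a short proof of their theorem that needs no empirical
process theory. Given the random threshold, with ties suitably broken, the cell
counts are exactly multinomial, and the result reduces to the ordinary central limit
theorem. The argument also removes the structural assumption on the cells.
\end{abstract}

\noindent{\it Keywords:} Two-sample test; multivariate regular variation; random
threshold; multinomial distribution; coupling

\section{Introduction}

The impact of a compound event, such as strong wind together with heavy rain, depends
on how often its drivers are extreme at the same time. It is therefore useful to
compare this joint behavior between two seasons, two sites, or a model and
observations. A simple way to do so is to sort the extremes of each sample into a few
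cells and to measure the Kullback--Leibler (KL) divergence between the two sets of
frequencies. This has been done for wind and precipitation
\citep{zsch2020,vig2021} and for coastal flooding \citep{nas2021}.

Mathematically, let $\bs X$ and $\bs Y$ be random vectors in $[0,\infty)^d$ with
standard Pareto margins. A homogeneous risk functional $r$ determines which
observations count as extreme, and the set $\Omega_r=\{\bs x:r(\bs x)>1\}$ is split
into cells $A_1,\dots,A_K$, with $K\ge2$. Write
\begin{equation}\label{eq:p}
p_j=\lim_{u\to\infty}\Prob(\bs X\in uA_j\mid r(\bs X)>u)\in(0,1),
\qquad j=1,\dots,K,
\end{equation}
and let $q_j$ be the same limit for $\bs Y$. The null hypothesis is
$H_0:\bs p=\bs q$, and departures from it are measured by
\begin{equation}\label{eq:D}
D_K=\sum_{j=1}^K(p_j-q_j)(\log p_j-\log q_j).
\end{equation}

\citet{enz2026}, henceforth ENZ, found the limiting distributions of the empirical
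version of $D_K$. The difficulty is that the threshold $u$ is an order statistic, so
that the cells $uA_j$ move with the data. Their proof shows that the dilated cells
form a Vapnik--Chervonenkis (VC) class and applies a functional central limit theorem
of \citet{ein1997}. It then passes to a Skorokhod construction, expands the threshold
by Vervaat's lemma, and substitutes this expansion into the empirical process. We are
not aware of another proof.

In this note we condition on the threshold instead. The cells are then fixed and the
counts are multinomial, so it only remains to check that the cell probabilities are
close to $\bs p$. None of the tools just listed is needed. Of the threshold we use
only that it falls in a fixed window on the right scale, which follows from
Chebyshev's inequality.

The ingredients have a long history. That the observations beyond an order statistic
are conditionally independent is classical; see \citet{kau1992} for random vectors
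ordered by a real function. The closest work to ours is \citet{bob2021}. In univariate
extreme value theory, they replace tail empirical processes by conditioning on the
threshold, with ties broken at random, and coupling with a sample from the limit
model. We follow that strategy. Relatedly, \citet{bob2026} use contiguity to replace
the angles of multivariate exceedances by a sample from their limit law. What we add
is the treatment of general cells under the hypotheses of ENZ, whose bias condition is
imposed on one set at a time and has no regularity in its rate. The required
uniformity comes from Nikodym's boundedness theorem, whose validity for Jordan
measurable sets was shown by \citet{sch1982}; we need only the classical version.

Section~\ref{sec:test} describes the test and states the results, for known margins
in Section~\ref{sec:known} and for estimated margins in Section~\ref{sec:unknown}.
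The proofs are collected in the Appendix.

\section{The two-sample KL test and its limit theory}\label{sec:test}

\subsection{Background and the second-order condition}\label{sec:background}

Let $\norm{\cdot}$ be the maximum norm. Boundaries and balls are taken relative to
$[0,\infty)^d$; the proofs read the same if they are taken in $\mathbb R^d$. We assume
that $\bs X$ is multivariate regularly varying with exponent measure $\nu_X$, so that
\[
\nu_X(tB)=t^{-1}\nu_X(B)\quad(t>0),\qquad \nu_X(\{\norm{\bs x}>1\})=1.
\]
A \emph{continuity set} of $\nu_X$ is a Borel set $B$, bounded away from the origin,
with $\nu_X(\partial B)=0$. The second-order condition asks for a function
$a_X(u)\to0$ such that, for each continuity set $B$,
\begin{equation}\label{eq:second}
\frac{\Prob(\bs X\in uB)}{\Prob(\norm{\bs X}>u)}-\nu_X(B)=O(a_X(u)),
\qquad u\to\infty.
\end{equation}
The implied constant may depend on $B$, and $a_X$ need not be monotone or regularly
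varying. The corresponding objects for $\bs Y$ are $\nu_Y$ and $a_Y$.

\begin{remark}
ENZ print the ratio in \eqref{eq:second} as
$\Prob(\bs X/u\in B\mid\norm{\bs X}>u)$, which is the same for
$B\subset\{\norm{\bs x}>1\}$. For the other sets covered by their condition the ratio
must be meant, and it is what they use in the proof of their Proposition~4. Indeed,
the conditional probability of $\{c<\norm{\bs x}\le1\}$ is zero, while its exponent
measure is $1/c-1$. It is enough to assume \eqref{eq:second} for subsets of
$\{\norm{\bs x}>1\}$ if $a_X(cu)=O(a_X(u))$ for $0<c<1$, as holds for regularly
varying scale functions. To see this for $B\subset\{\norm{\bs x}>c\}$, apply the
assumption at level $cu$ to $B/c$ and to $\{\norm{\bs x}>1/c\}$, and divide.
\end{remark}

The risk functional $r:[0,\infty)^d\to[0,\infty)$ is measurable, satisfies
$r(t\bs x)=t\,r(\bs x)$ for $t>0$, and has $\Omega_r$ bounded away from the origin. As
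in ENZ, the cells partition $\Omega_r$ and have positive mass under $\nu_X$ and
$\nu_Y$. If they are continuity sets, then \eqref{eq:second} identifies the limits in
\eqref{eq:p} as
\[
p_j=\nu_X(A_j)/\nu_X(\Omega_r),\qquad q_j=\nu_Y(A_j)/\nu_Y(\Omega_r).
\]

\subsection{The test statistic}

Let $\bs X_1,\dots,\bs X_n$ and $\bs Y_1,\dots,\bs Y_n$ be two independent i.i.d.\
samples of $\bs X$ and $\bs Y$. For $k_n<n$, denote by $R^X_{n-k_n,n}$ the
$(k_n+1)$th largest of $r(\bs X_1),\dots,r(\bs X_n)$, and set
\[
\hat p_j=\frac1{k_n}\sum_{i=1}^n\bs 1\{\bs X_i\in R^X_{n-k_n,n}A_j\}.
\]
Ties among the $r(\bs X_i)$ are allowed. The second sample gives $\hat q_j$ in the
same way, and $\hat D_K$ is \eqref{eq:D} evaluated at $\hat{\bs p}$ and
$\hat{\bs q}$. Its value when some cell is empty is immaterial, because this event
will have probability tending to zero. The partial derivatives of $D_K$ with respect
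to $p_j$ and $q_j$ are
\[
D_{1j}=\log\frac{p_j}{q_j}+1-\frac{q_j}{p_j},\qquad
D_{2j}=\log\frac{q_j}{p_j}+1-\frac{p_j}{q_j}.
\]

\subsection{Limit theory with known marginal distributions}\label{sec:known}

Put $U_X(t)=\inf\{u:\Prob(\norm{\bs X}>u)\le1/t\}$, and define $U_Y$ likewise. The
following is the main result of ENZ, their Theorem~2, with one hypothesis fewer.

\begin{theorem}\label{thm:main}
Let $\bs X$ and $\bs Y$ satisfy \eqref{eq:second}, and let
$\nu_X(\partial A_j)=\nu_Y(\partial A_j)=0$ for all $j$. Suppose that
$k_n\to\infty$, $k_n/n\to0$,
\[
\sqrt{k_n}\,a_X\{U_X(n/k_n)\}\to0\quad\text{and}\quad
\sqrt{k_n}\,a_Y\{U_Y(n/k_n)\}\to0.
\]
If $\bs p=\bs q$, then
\[
\frac{k_n}{2}\hat D_K\td\chi^2(K-1).
\]
If $\bs p\ne\bs q$, then $\sqrt{k_n}(\hat D_K-D_K)\td N(0,\sigma^2)$, where
\begin{align*}
\sigma^2={}&\sum_{j=1}^K\bigl\{D_{1j}^2\,p_j(1-p_j)+D_{2j}^2\,q_j(1-q_j)\bigr\}\\
&-2\sum_{1\le i<j\le K}\bigl(D_{1i}D_{1j}\,p_ip_j+D_{2i}D_{2j}\,q_iq_j\bigr).
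\end{align*}
\end{theorem}

The first sum in $\sigma^2$ corrects a misprint in ENZ, where $p_1(1-p_1)$ and
$q_1(1-q_1)$ appear in every term. The omitted hypothesis is their Assumption~1, which
supplies the VC property. It requires each cell to be a finite Boolean combination of
sets $B$ with $tB\subset B$ for all $t>1$, so that each cell meets every ray in
finitely many intervals. For $r=\norm{\cdot}$, the cell
$\bigcup_{m\ge1}\{2m-1<\norm{\bs x}\le2m\}$ violates this assumption but is allowed in
Theorem~\ref{thm:main}.

\subsection{Limit theory with unknown marginal distributions}\label{sec:unknown}

For estimated margins, Theorem~3 of ENZ takes the asymptotic normality of
$\hat{\bs p}$ and $\hat{\bs q}$ as a hypothesis. It is contained in the next
statement, which is also the last step in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:generic}
Let $k_n\to\infty$, and let $\hat{\bs p},\hat{\bs q}$ be any estimators with
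$\sqrt{k_n}(\hat{\bs p}-\bs p,\hat{\bs q}-\bs q)\td(\bs N^X,\bs N^Y)$. If
$\bs p=\bs q$, then
\[
\frac{k_n}2\hat D_K\td\sum_{j=1}^K\frac{(N_j^X-N_j^Y)^2}{2p_j}.
\]
If $\bs p\neq\bs q$, then
$\sqrt{k_n}(\hat D_K-D_K)\td\sum_{j=1}^K(D_{1j}N_j^X+D_{2j}N_j^Y)$.
\end{theorem}

\appendix

\section{Proofs}

We write $k=k_n$ and $\nu=\nu_X$. The main step concerns a single sample.

\begin{prop}\label{prop:clt}
Under the conditions of Theorem~\ref{thm:main},
\[
\sqrt k(\hat{\bs p}-\bs p)\td N(\bs 0,\Sigma_{\bs p}),\qquad
\Sigma_{\bs p}=\operatorname{diag}(\bs p)-\bs p\bs p^\top.
\]
\end{prop}

Set $u_n=U_X(n/k)$ and $v_n=\nu(\Omega_r)u_n$. Since the margins are Pareto,
$\norm{\bs X}$ is unbounded and has no atoms. Hence $u_n\to\infty$ and
$\Prob(\norm{\bs X}>u_n)=k/n$. The bias enters the proof only through
\[
\varepsilon_n=\sup_{1/2\le t\le2}\ \sum_{j=1}^K
\Bigl|\frac nk\,\Prob(\bs X\in tv_nA_j)-\frac{p_j}{t}\Bigr|.
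\]

\begin{lemma}\label{lem:bias}
Under the conditions of Theorem~\ref{thm:main}, $\sqrt k\,\varepsilon_n\to0$.
\end{lemma}

For each fixed $t$, this is just \eqref{eq:second} for the sets $t\nu(\Omega_r)A_j$.
ENZ use the uniformity in $t$ without further argument, and a reader who takes it as
part of \eqref{eq:second} can skip the next proof. To derive it we use Nikodym's
theorem \citep[Theorem~IV.9.8]{dun1958}: if $\lambda_n$ are finite signed measures on
a $\sigma$-algebra $\mathcal F$ and $\sup_n|\lambda_n(B)|<\infty$ for every
$B\in\mathcal F$, then $\sup_{B\in\mathcal F}\sup_n|\lambda_n(B)|<\infty$.

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Let $\delta_n=|a_X(u_n)|+1/k$, so that $\sqrt k\,\delta_n\to0$, and put
\[
\lambda_n(B)=\delta_n^{-1}\Bigl\{\frac nk\,\Prob(\bs X\in u_nB)-\nu(B)\Bigr\}.
\]
By \eqref{eq:second}, $\sup_n|\lambda_n(B)|<\infty$ for each continuity set $B$. Fix
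$j$ and let $A=\nu(\Omega_r)A_j$. As $\nu(tA)=p_j/t$, it suffices to show that
$\lambda_n(tA)$ is bounded over all $n$ and $t\in[1/2,2]$.

Suppose not. Then $\sup_n|\lambda_n(t_mA)|\to\infty$ along some sequence $t_m\to t_0$
in $[1/2,2]$. The set $F=\bigcup_{m\ge0}t_m\,\partial A$ is $\nu$-null, and it is
closed because $\{t_m:m\ge0\}$ is compact in $(0,\infty)$. Let $\mathcal F$ consist of
the Borel sets $B$ with $\partial B\subset F$. Since balls are connected, this
inclusion holds exactly when every open ball that misses $F$ lies in $B$ or in its
complement. Thus $\mathcal F$ is a $\sigma$-algebra. It contains each $t_mA$, and
hence their union $G$, which is bounded away from the origin. For $B\in\mathcal F$,
the set $B\cap G$ is therefore a continuity set. Nikodym's theorem applied to
$B\mapsto\lambda_n(B\cap G)$ now bounds $\lambda_n(t_mA)$ uniformly in $n$ and $m$, a
contradiction.
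\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
\emph{Step 1: the counts are conditionally multinomial.}
Let $Q$ be the non-increasing upper quantile function of $r(\bs X)$, characterized by
\begin{equation}\label{eq:Q}
Q(s)\le u\iff\Prob(r(\bs X)>u)\le s,\qquad 0<s<1,\ u\ge0.
\end{equation}
We may generate each observation by drawing a uniform variable $V_i$ on $(0,1)$, and
then drawing $\bs X_i$ from the law of $\bs X$ given $r(\bs X)=Q(V_i)$. The pairs
$(\bs X_i,V_i)$ are then i.i.d.\ with $r(\bs X_i)=Q(V_i)$. The threshold equals $Q(S)$,
where $S$ is the $(k+1)$th smallest of the $V_i$.

Given $S=s$, the $k$ pairs with $V_i<s$ are independent copies of $(\bs X_1,V_1)$
conditioned on $V_1<s$. Indeed, by symmetry we may also condition on these pairs
having indices $1,\dots,k$ and on $V_{k+1}=s$. The conditions on the other pairs are
then $V_i<s$ for $i\le k$ and $V_i>s$ for $i>k+1$. They restrict each pair separately
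and so preserve independence.

Only these $k$ pairs can be counted, because $\bs X_i\in Q(s)A_j$ implies
$Q(V_i)>Q(s)$ and hence $V_i<s$. (If $Q(s)=0$, this event is null.) Thus, given $S=s$,
the vector $k\hat{\bs p}$ records the outcomes of $k$ independent trials in which cell
$j$ has probability
\[
\pi_j(s)=\Prob(\bs X\in Q(s)A_j)/s.
\]
The remaining probability $1-\sum_j\pi_j(s)$ is that of a tie with the threshold,
which is counted in no cell.

\emph{Step 2: the cell probabilities are close to $\bs p$.}
Take $n$ so large that $\varepsilon_n<1/6$, and suppose that $y=ns/k$ lies in
$[2/3,3/2]$. Put $h(t)=(n/k)\Prob(r(\bs X)>tv_n)$ and $\tau=Q(s)/v_n$. Summing over
the cells gives $|h(t)-1/t|\le\varepsilon_n$ on $[1/2,2]$, and in particular
$h(2)<y<h(1/2)$. By \eqref{eq:Q}, we have $\tau\le t$ if and only if $h(t)\le y$. Hence
$\tau\in(1/2,2]$, and $h(\tau)\le y<h(t)$ for $t<\tau$. Letting $t\uparrow\tau$ yields
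$|y-1/\tau|\le\varepsilon_n$. Consequently,
\begin{equation}\label{eq:Delta}
\begin{split}
\Delta(s):=\sum_{j=1}^K|\pi_j(s)-p_j|
&=\frac1y\sum_{j=1}^K\Bigl|\frac nk\,\Prob(\bs X\in\tau v_nA_j)-yp_j\Bigr|\\
&\le\frac{\varepsilon_n+|1/\tau-y|}{y}\le3\varepsilon_n.
\end{split}
\end{equation}

\emph{Step 3: coupling.}
Let $W_1,\dots,W_k$ be i.i.d.\ uniform on $(0,1)$ and independent of $S$. Starting
from $0$, place intervals of lengths $\pi_1(S),\dots,\pi_K(S)$ end to end, and let
$\tilde p_j$ be the fraction of the $W_i$ in the $j$th interval. By Step~1,
$\tilde{\bs p}$ has the law of $\hat{\bs p}$. Define $\bar{\bs p}$ in the same way from
the lengths $p_1,\dots,p_K$. Corresponding endpoints differ by at most $\Delta(S)$, so
$\mathbb E(|\tilde p_j-\bar p_j|\mid S)\le2\Delta(S)$. By \eqref{eq:Delta} and Markov's
inequality, for every $\eta>0$,
\[
\Prob\bigl(\sqrt k\,|\tilde p_j-\bar p_j|>\eta\bigr)
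\le\Prob\bigl(nS/k\notin[2/3,3/2]\bigr)+6\sqrt k\,\varepsilon_n/\eta.
\]
The last term tends to zero by Lemma~\ref{lem:bias}. So does the preceding one, by
Chebyshev's inequality: $S$ has the $\mathrm{Beta}(k+1,n-k)$ law, so the mean of
$nS/k$ tends to $1$ and its variance is at most $(k+1)/k^2$. Finally, $\bar{\bs p}$ is
an average of $k$ i.i.d.\ indicator vectors with mean $\bs p$ and covariance
$\Sigma_{\bs p}$. The central limit theorem and Slutsky's lemma complete the proof.
\end{proof}

What remains is the standard argument for Pearson's statistic
\citep[cf.][Chapter~17]{vdv1998}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:generic}]
Consider first Theorem~\ref{thm:generic}. The estimators are consistent, so they are
all positive with probability tending to one. On this event, the mean value theorem
for the logarithm gives
\[
\frac k2\hat D_K=\sum_{j=1}^K\frac{\{\sqrt k(\hat p_j-\hat q_j)\}^2}{2\xi_j},
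\]
with $\xi_j$ between $\hat p_j$ and $\hat q_j$. If $\bs p=\bs q$, then $\xi_j\to p_j$
in probability, and the first claim follows. The second is the delta method for the
function \eqref{eq:D}, which is smooth on $(0,\infty)^{2K}$.

In the setting of Theorem~\ref{thm:main}, apply Proposition~\ref{prop:clt} to each of
the two independent samples. Theorem~\ref{thm:generic} then holds with independent
$\bs N^X\sim N(\bs 0,\Sigma_{\bs p})$ and $\bs N^Y\sim N(\bs 0,\Sigma_{\bs q})$. If
$\bs p=\bs q$, the centered Gaussian vector with entries $(N_j^X-N_j^Y)/\sqrt{2p_j}$
has covariance $I-\bs w\bs w^\top$, where $\bs w=(\sqrt{p_1},\dots,\sqrt{p_K})^\top$
is a unit vector. This matrix is an orthogonal projection of rank $K-1$, so the sum of
the squared entries is $\chi^2(K-1)$. If $\bs p\ne\bs q$, the limit is centered normal
with variance
$\bs D_1^\top\Sigma_{\bs p}\bs D_1+\bs D_2^\top\Sigma_{\bs q}\bs D_2=\sigma^2$, where
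$\bs D_i=(D_{i1},\dots,D_{iK})^\top$.
\end{proof}

\end{document}
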